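# Limit velocity for diffusions in random environment without regeneration times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goergen proved that a uniformly elliptic diffusion in a random environment with finite range of dependence has a limiting velocity with at most two values, and that in the plane it obeys the directional zero–one law. We give a short proof of both results under the original hypotheses. It uses no regeneration times, no coupling, no large deviation principle and no ergodic theorem, and it does not treat oscillating and transient paths separately. The existence of the velocity is reduced to an elementary counting inequality for nearest-neighbour paths on $\mathbb Z$.

## 1. Introduction

### 1.1. The theorem

Let $d\ge1$. An environment $\omega$ consists of a field $a(x)$ of symmetric $d\times d$ matrices and a vector field $b(x)$, $x\in\mathbb R^d$. Its law $\mathbb P$ is invariant under translations of $\mathbb R^d$, and $\mathbb E$ denotes the corresponding expectation. For $U\subset\mathbb R^d$ let $\mathcal E_U=\sigma(a(x),b(x):x\in U)$. As in [2], we assume that there are constants $\kappa,\nu,R>0$ such that:

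- $a$ and $b$ are bounded by $\kappa$ and are $\kappa$-Lipschitz;
- $\nu^{-1}|y|^2\le y\cdot a(x)y\le\nu|y|^2$ for all $x,y$;
- $\mathcal E_U$ and $\mathcal E_{U'}$ are independent whenever $\operatorname{dist}(U,U')\ge R$.

Let $P_{x,\omega}$ be the law on $C(\mathbb R_+,\mathbb R^d)$ of the diffusion started at $x$ with generator $\frac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$. Write $X$ for the canonical process and $(\mathcal F_t)$ for its natural filtration. The annealed laws on path space are $P_x=\mathbb E P_{x,\omega}$, and $P=P_0$. Unless stated otherwise, "a.s." refers to $P$. For a unit vector $l$ put
$$A_l=\{l\cdot X_t\to+\infty\}.$$

**Theorem** (Goergen [2]).

**(a)** *For every unit vector $l$, $P(A_l\cup A_{-l})\in\{0,1\}$.*

**(b)** *There are a deterministic unit vector $l_*$ and constants $v_+,v_-\in[0,\infty)$ such that*
$$\lim_{t\to\infty}\frac{X_t}{t}=\big(v_+\mathbf 1_{A_{l_*}}-v_-\mathbf 1_{A_{-l_*}}\big)\,l_*\qquad\text{a.s.}$$

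**(c)** *If $d=2$, then $P(A_l)\in\{0,1\}$ for every unit vector $l$. In particular, the limit in (b) is deterministic.*

Parts (a) and (b) contain the main result of [2], Theorem 3.8 there. Part (c) is Theorem 4.2 of [2].

### 1.2. Previous proofs

For random walks in i.i.d. environments on $\mathbb Z^d$, part (a) goes back to Kalikow [4]. Part (b) combines the regeneration structure of Sznitman and Zerner [14] with Zerner's argument for oscillating walks [16]. Part (c) is due to Zerner and Merkl [18], and Zerner [17] simplified its proof. Other lattice approaches to (b) use large deviations (Varadhan [15], Rassoul-Agha [10]) or regeneration adapted to mixing environments (Guo [3]). Two recent preprints [7, 8] establish the lattice analogue of (c) for $d\ge3$. They also rest on regeneration, and we do not use them.

For diffusions, the only previous proof I know is Goergen's. His proof of (b) has four stages:

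1. It proves zero speed in the oscillating case, by adapting [16].
2. It imports Shen's coupling of the diffusion with Bernoulli variables [12], and defines regeneration times through several nested families of stopping times.
3. It extends Shen's renewal theorems to the law conditioned on $A_l$.
4. It proves that the height gained between regenerations is integrable.

His proof of (c) uses the coupling again, together with a case analysis of the quartiles of two exit distributions.

### 1.3. What is new

The new contribution is the proof. The four stages are replaced by one statement, Proposition 3: for $v>0$,
$$\liminf_{t\to\infty}\frac{l\cdot X_t}{t}<v\ \text{ a.s.}\quad\Longrightarrow\quad\limsup_{t\to\infty}\frac{l\cdot X_t}{t}\le v\ \text{ a.s.}$$

Here is the idea. A path whose average speed exceeds $v$ has many moments from which it stays ahead of a line of slope $v$ for a long time. We sort these moments by their depth below the running maximum.

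- At small depth such moments are rare, because the environment ahead is fresh and the hypothesis applies.
- At large depth they can be ignored, because the maximum does not move.
- The intermediate depths can be chosen, by pigeonhole, to be rarely visited.

The same argument gives an exponential bound on the probability of moving faster than the limiting speed (Section 6), which is not in [2]. Our proof of (c) adapts Zerner's planar argument [17] and also needs no coupling. We do not recover the renewal structure of [2] or its formula for $v_\pm$ in terms of regeneration times. Neither is part of the theorem.

Several ingredients have known sources. Lemma 2 is a form of Kalikow's argument of repeated fresh trials. The "leaders" in Lemma 4 are those of Riesz [11], counted as in Pliss's lemma [9]. Passing from a lower limit to an upper limit is the pattern of the Katznelson–Weiss proof of the ergodic theorem [5]. The idea that a fast path has no time to backtrack on many scales appears in [16]. The use of martingales to pass from conditional probabilities to densities appears in [2].

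### 1.4. Tools

Besides basic martingale theory and Itô's formula, we use two classical facts about diffusions with deterministic coefficients.

**(F1) Markov property and locality** (see [13]). For each $\omega$, the family $(P_{x,\omega})_x$ is strong Markov. For open $U$, the law of the path stopped on leaving $U$ depends only on the coefficients in $U$. As a function of $(x,\omega)$ it is $\mathcal B(\mathbb R^d)\otimes\mathcal E_U$-measurable.

**(F2) Gaussian bounds** ([1]; see [6, Theorem 1.2] for a statement covering our operators). For $t>0$ there is a transition density $p_\omega(t,x,y)$, continuous in $(x,y)$, and
$$g_t^-(y)\le p_\omega(t,x,x+y)\le g_t^+(y),$$
where
$$g_t^-(y)=C^{-1}e^{-C|y|^2},\qquad g_t^+(y)=Ce^{-|y|^2/C},\qquad C=C(t,d,\kappa,\nu).$$

By stationarity, $P_x$ is the law of $x+X$ under $P$. From now on we fix a unit vector $l$ and call $h_t=l\cdot X_t$ the *height*.

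## 2. Restarting near the maximum

Say that a path event $B$ *lies above level $u$* if there is $S\in[0,\infty]$ such that $B\in\mathcal F_S$ and every path in $B$ has $h_s>u$ for all finite $s\le S$.

The next lemma is the only place where finite range dependence enters the proofs of (a) and (b).

**Lemma 1.** *Let $K,t>0$, and let $B$ lie above level $K+R$. Let $T$ be a stopping time with $h_T\in\mathbb Z$ a.s. on $\{T<\infty\}$. Then, a.s. on the event $\{T<\infty,\ \max_{s\le T}h_s<h_T+K\}$,*
$$\int g_t^-(y)P_y(B)\,dy\ \le\ P\big(X_{T+t+\cdot}-X_T\in B\mid\mathcal F_T\big)\ \le\ \int g_t^+(y)P_y(B)\,dy .$$

*Proof.* Fix $m\in\mathbb Z$ and an event $G\in\mathcal F_T$ on which $T<\infty$, $h_T=m$ and $\max_{s\le T}h_s<m+K$. The measure $\mu_\omega(dx)=P_{0,\omega}(G,\,X_T\in dx)$ is carried by the hyperplane $\{l\cdot x=m\}$. By the strong Markov property and (F2),
$$P\big(G,\ X_{T+t+\cdot}-X_T\in B\big)\le\int g_t^+(y)\;\mathbb E\Big[\int P_{x+y,\omega}(X-x\in B)\,\mu_\omega(dx)\Big]\,dy .$$

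By (F1), $\mu_\omega$ depends only on the environment at heights below $m+K$. For $x$ in the hyperplane, $P_{x+y,\omega}(X-x\in B)$ depends only on the environment at heights above $m+K+R$, and its mean is $P_y(B)$. These two parts of the environment are independent, so by Fubini's theorem the expectation equals $P(G)P_y(B)$.

This proves the upper bound. The lower bound is the same computation with $g_t^-$. ∎

Call a path event $I$ *invariant* if $X\in I\iff x+X_{t+\cdot}\in I$ for every path $X$, every $x\in\mathbb R^d$ and every $t\ge0$.

**Lemma 2.**

(i) *Almost surely, either $\sup_t h_t=\infty$ or $h_t\to-\infty$.*

(ii) *If $I\subset A_l$ is invariant and $P(I)>0$, then $I=A_l=\{\sup_t h_t=\infty\}$ up to null sets.*

*Proof.* (i) The function $\psi(u)=\int_{l\cdot y>u}g_1^-(y)\,dy$ is positive and decreasing. For $m\in\mathbb N$, the quenched Markov property and (F2) give
$$P(\sup_s h_s>m\mid\mathcal F_t)\ge\psi(m-h_t).$$
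Let $t\to\infty$ through the rationals. By Lévy's zero–one law, the left side tends to $0$ a.s. on $\{\sup_s h_s\le m\}$. Since $h$ is continuous, $h_t\to-\infty$ a.s. on that event.

(ii) Let $B=I\cap\{h_s>1+R\text{ for all }s\ge0\}$. The height is bounded below on $I$, so $P_y(B)\to P(I)>0$ as $l\cdot y\to\infty$. Hence $q=\int g_1^-(y)P_y(B)\,dy>0$.

Let $T_m$ be the hitting time of height $m\in\mathbb N$. Lemma 1 with $K=t=1$ and the invariance of $I$ give
$$P(I\mid\mathcal F_{T_m})\ge q\qquad\text{a.s. on }\{T_m<\infty\}.$$
Since $T_m\uparrow\infty$, the left side tends a.s. to $\mathbf 1_I$. Thus $\{\sup_t h_t=\infty\}\subset I$ up to a null set. The inclusions $I\subset A_l\subset\{\sup_t h_t=\infty\}$ always hold. ∎

**Proof of (a).** If $P(A_l)>0$, apply (ii) with $I=A_l$ and then (i). This gives $P(A_l\cup A_{-l})=1$. The case $P(A_{-l})>0$ is symmetric. ∎

## 3. From the lower limit to the upper limit

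For $v>0$ let
$$I_v=\Big\{\liminf_{t\to\infty}h_t/t\ge v\Big\}.$$
This is an invariant subset of $A_l$.

**Proposition 3.** *If $v>0$ and $P(I_v)=0$, then $\limsup_{t\to\infty}h_t/t\le v$ a.s.*

### 3.1. The embedded walk

Put $\sigma_0=0$ and $\sigma_{n+1}=\inf\{t>\sigma_n:|h_t-h_{\sigma_n}|=1\}$. These times are a.s. finite by Lemma 2(i). Define
$$H_n=h_{\sigma_n},\qquad M_n=\max_{i\le n}H_i,\qquad D_n=M_n-H_n .$$
Thus $(H_n)$ is a nearest-neighbour path on $\mathbb Z$ started at $0$, and $D_n$ is its *depth*.

The steps cannot come too quickly. Let $\lambda=\nu/2+\kappa$. By Itô's formula, the process $e^{-\lambda t}\cosh(h_t-h_0)$, stopped at $\sigma_1$, is a supermartingale under every $P_{x,\omega}$. Hence $E_{x,\omega}e^{-\lambda\sigma_1}\le1/\cosh1<2/3$. The strong Markov property and Markov's inequality give
$$P(\sigma_{i+N}-\sigma_i\le s\mid\mathcal F_{\sigma_i})\le e^{\lambda s}(2/3)^N.\tag{1}$$

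Put $c=1/(3\lambda)$. Since $e^{1/3}<3/2$, the probability $P(\sigma_n\le cn)$ decays exponentially. By Borel–Cantelli, a.s.
$$\sigma_n>cn\quad\text{for all large }n.\tag{2}$$
As $h_t\le H_n+1\le n+1$ for $t\in[\sigma_n,\sigma_{n+1}]$, it follows that $\limsup h_t/t\le1/c$ a.s.

Now fix $v>0$. For integers $K,N\ge1$, call an index $i\ge0$ **$(K,N)$-fast** if
$$D_i<K\qquad\text{and}\qquad H_{i+k}-H_i>v(\sigma_{i+k}-\sigma_i)\quad\text{for }k=1,\dots,N.$$
Let $\Phi_n(K,N)$ be the number of $(K,N)$-fast indices $i<n$.

### 3.2. A deterministic inequality

**Lemma 4.** *For all integers $K,N,n\ge1$,*
$$H_n-v\sigma_n\ \le\ N+\Phi_n(K,N)+\#\{i<n:K\le D_i<K+N\}.$$

*Proof.* Truncate the depth at $L=K+N-1$, by setting
$$\widetilde H_i=\max(H_i,\,M_i-L),\qquad Z_i=\widetilde H_i-v\sigma_i .$$
Then $Z_0=0$, $Z_n\ge H_n-v\sigma_n$ and $Z_{i+1}-Z_i\le1$.

Call $i<n$ a *leader* if $Z_k>Z_i$ for all $i<k\le n$. The sequence $m_i=\min_{i\le k\le n}Z_k$ rises from $m_0\le0$ to $m_n=Z_n$. It increases at step $i$ only if $i$ is a leader, and then $m_{i+1}-m_i\le Z_{i+1}-Z_i\le1$. So there are at least $H_n-v\sigma_n$ leaders. We sort them by depth.

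- If $D_i\ge K+N$, then $M_{i+1}=M_i$ and $\widetilde H_{i+1}=\widetilde H_i=M_i-L$. Hence $Z_{i+1}\le Z_i$, and $i$ is not a leader.
- If $D_i<K$, then $D_{i+k}\le L$, and hence $\widetilde H_{i+k}=H_{i+k}$, for $0\le k\le N$. So a leader of this kind either is $(K,N)$-fast or satisfies $i>n-N$.
- Every other leader has $K\le D_i<K+N$.

Adding the three counts proves the lemma. ∎

### 3.3. Fast indices are rare

**Lemma 5.** *Suppose that $P(I_v)=0$. For every integer $K\ge1$ and every $\varepsilon>0$ there is a deterministic $N$ such that $\limsup_n\Phi_n(K,N)/n\le\varepsilon$ a.s.*

*Proof.* Let $F_i$ be the event that $i$ is $(K,N)$-fast. On $F_i$, if $1\le k\le N$ and $\sigma_i+s\in[\sigma_{i+k-1},\sigma_{i+k}]$, then
$$h_{\sigma_i+s}-H_i\ \ge\ H_{i+k}-2-H_i\ >\ vs-2.\tag{3}$$

Put $t=(K+R+2)/v$. For $S>0$ let
$$B_S=\{h_s>K+R+vs\text{ for all }s\in[0,S]\}.$$
This event lies above level $K+R$. By (3), on $F_i$ we have either $\sigma_{i+N}-\sigma_i\le t+S$ or $X_{\sigma_i+t+\cdot}-X_{\sigma_i}\in B_S$.

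Moreover, $F_i$ is contained in $\{D_i<K\}\in\mathcal F_{\sigma_i}$, and on the latter event $\max_{s\le\sigma_i}h_s<M_i+1\le H_i+K$. So (1) and Lemma 1 give, for every $i$,
$$P(F_i\mid\mathcal F_{\sigma_i})\le e^{\lambda(t+S)}(2/3)^N+\int g_t^+(y)P_y(B_S)\,dy .$$

As $S\to\infty$, the events $B_S$ decrease to a subset of $I_v$, and $P_y(I_v)=P(I_v)=0$ for every $y$. By dominated convergence the integral tends to $0$. Choosing first $S$ and then $N$, we obtain $P(F_i\mid\mathcal F_{\sigma_i})\le\varepsilon$ for all $i$.

Finally, $F_i\in\mathcal F_{\sigma_{i+N}}$. Along each residue class of $i$ modulo $N$, the variables $\mathbf 1_{F_i}-P(F_i\mid\mathcal F_{\sigma_i})$ are therefore bounded martingale differences. Their averages tend to $0$ a.s., by Azuma's inequality and Borel–Cantelli. The lemma follows. ∎

### 3.4. Proof of Proposition 3

Fix an integer $J\ge1$ and put $K_1=1$. For $j=1,\dots,J$, let $N_j$ be given by Lemma 5 with $K=K_j$ and $\varepsilon=1/J$, and put $K_{j+1}=K_j+N_j$.

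The intervals $[K_j,K_j+N_j)$ are disjoint. Averaging Lemma 4 over $j$ therefore gives
$$H_n-v\sigma_n\le\frac1J\sum_{j=1}^J\big(N_j+\Phi_n(K_j,N_j)\big)+\frac nJ.\tag{4}$$
Hence $\limsup_n(H_n-v\sigma_n)/n\le2/J$ a.s. Since $J$ is arbitrary, $(H_n-v\sigma_n)^+=o(n)$ a.s.

For $t\in[\sigma_n,\sigma_{n+1}]$ we have
$$h_t-vt\le1+H_n-v\sigma_n,\tag{5}$$
and by (2) we have $n\le t/c$ once $t$ is large. Thus $(h_t-vt)^+=o(t)$ a.s. ∎

## 4. Proof of (b)

Let $v_l$ be the essential supremum of $\limsup_{t\to\infty}h_t^+/t$. We have seen that $0\le v_l\le1/c$. We claim that
$$h_t^+/t\to v_l\mathbf 1_{A_l}\qquad\text{a.s.}\tag{6}$$

This is clear if $v_l=0$. Otherwise take $0<v<v_l$. Proposition 3 forces $P(I_v)>0$, so by Lemma 2(ii),
$$I_v=A_l=\{\sup_t h_t=\infty\}\qquad\text{up to null sets.}$$
Letting $v\uparrow v_l$ along a sequence gives $h_t/t\to v_l$ a.s. on $A_l$. Off $A_l$ the height is a.s. bounded above. This proves (6).

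Applying (6) to $l$ and to $-l$, we get for every unit vector $l$
$$\frac{l\cdot X_t}{t}\to v_l\mathbf 1_{A_l}-v_{-l}\mathbf 1_{A_{-l}}\qquad\text{a.s.}\tag{7}$$
Taking coordinate vectors for $l$ shows that $X_t/t$ converges a.s. to a random vector $V$ with finitely many values.

The last step is linear algebra, as in [2]. Suppose that $V$ takes two linearly independent values $u$ and $w$, each with positive probability. The unit vectors $l$ with $l\cdot u>0$ and $l\cdot w>0$ form a nonempty open subset of the sphere, so they span $\mathbb R^d$. For each of them, (7) gives $l\cdot u=v_l=l\cdot w$. Hence $u=w$, a contradiction.

So $V\in\mathbb Rl_*$ a.s. for some deterministic unit vector $l_*$. Now (7) with $l=l_*$ gives (b), with $v_\pm=v_{\pm l_*}$. ∎

## 5. Proof of (c)

We first show, in any dimension, that independent paths escaping in opposite directions from distant starting points rarely come close. The martingale $r(X_t)$ below comes from [18] and the stopping argument from [17]. The comparison at nearby points and the decoupling of separated paths have counterparts in [2].

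**Lemma 6.** *Suppose that $P(A_l)P(A_{-l})>0$. Let $X$ and $Y$ be independent, with laws $P(\cdot\mid A_l)$ and $P(\cdot\mid A_{-l})$. For every $\rho\ge R$, the probability that $|X_s-(z+Y_t)|\le\rho$ for some $s,t\ge0$ tends to $0$ as $|z|\to\infty$.*

*Proof.* On pairs of paths $(X,X')$ consider the two laws
$$Q_z=\mathbb E[P_{0,\omega}\otimes P_{z,\omega}],\qquad \overline Q_z=P_0\otimes P_z .$$
They correspond to a common environment and to independent environments. Let
$$O=\{X\in A_l,\ X'\in A_{-l}\},\qquad \Gamma=\{|X_s-X'_t|\le\rho\text{ for some }s,t\ge0\}.$$
We must show that $\overline Q_z(O\cap\Gamma)\to0$.

*Step 1: $Q_z(O\cap\Gamma)\to0$.* In this step we keep $\omega$ as part of the probability space. Let $r(x)=P_{x,\omega}(A_l)$. Both $f=r$ and $f=1-r$ satisfy $f(x)=\int p_\omega(1,x,y)f(y)\,dy$, so they are continuous by (F2). For each $\delta>0$ there is a deterministic $\delta'>0$ such that
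$$f(x)>\delta,\quad|x-x'|\le\rho\quad\Longrightarrow\quad f(x')\ge\delta'.\tag{8}$$
Indeed, choose $\Lambda$ with $\int_{|y|>\Lambda}g_1^+(y)\,dy\le\delta/2$. The ball $\{|y-x|\le\Lambda\}$ then contributes at least $\delta/2$ to the integral for $f(x)$. On this ball, (F2) bounds $p_\omega(1,x',y)/p_\omega(1,x,y)$ below by a deterministic positive constant. This gives (8).

Stop $X$ at the first time when $r(X_s)\le\delta$. By the strong Markov property, the probability that this time is finite and $X\in A_l$ is at most $\delta$. Likewise, the probability that $1-r(X'_t)\le\delta$ for some $t$ and $X'\in A_{-l}$ is at most $\delta$.

On $O\cap\Gamma$, outside these two exceptional events, take $s,t$ with $|X_s-X'_t|\le\rho$. By (8), $r(X'_t)\ge\delta'$ and $1-r(X_s)\ge\delta'$. Hence $|z|\le\rho+\alpha+\beta$, where
$$\alpha=\sup\{|X_s|:1-r(X_s)\ge\delta'\},\qquad\beta=\sup\{|X'_t-z|:r(X'_t)\ge\delta'\}.$$
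Here $\sup\varnothing=0$, and we set $\alpha=0$ if $X\notin A_l$ and $\beta=0$ if $X'\notin A_{-l}$.

Under every $P_{x,\omega}$, the continuous martingale $r(X_s)=P_{x,\omega}(A_l\mid\mathcal F_s)$ converges a.s. to $\mathbf 1_{A_l}$. So $\alpha$ and $\beta$ are a.s. finite. By stationarity, the law of each does not depend on $z$. Therefore $\limsup_{|z|\to\infty}Q_z(O\cap\Gamma)\le2\delta$, and $\delta$ is arbitrary.

*Step 2: $Q_z$ and $\overline Q_z$ agree on subsets of $\Gamma^c$.* The events $\Delta_n=\{\min_{s,t\le n}|X_s-X'_t|>\rho\}$ decrease to $\Gamma^c$. Each $\Delta_n$ is covered by the countably many product events
$$\{X[0,n]\subset U\}\cap\{X'[0,n]\subset U'\},$$
where $U,U'$ are finite unions of rational open balls and $\operatorname{dist}(U,U')\ge R$. By (F1) and independence, the two laws agree on the $\mathcal F_n\otimes\mathcal F_n$-measurable subsets of each such event.

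Hence $Q_z(G\cap\Delta_n)=\overline Q_z(G\cap\Delta_n)$ for $G\in\mathcal F_m\otimes\mathcal F_m$ and $n\ge m$. Letting $n\to\infty$ gives $Q_z(G\setminus\Gamma)=\overline Q_z(G\setminus\Gamma)$. The $\pi$–$\lambda$ theorem extends this to all events $G$.

*Step 3: $Q_z(O)-\overline Q_z(O)\to0$.* Approximate the two random variables $P_{0,\omega}(A_{\pm l})$ in $L^1(\mathbb P)$ by their conditional expectations given the environment in a large ball. Stationarity and finite range dependence then give
$$Q_z(O)=\mathbb E\big[P_{0,\omega}(A_l)P_{z,\omega}(A_{-l})\big]\to P(A_l)P(A_{-l})=\overline Q_z(O).$$

By Step 2,
$$\overline Q_z(O\cap\Gamma)=\overline Q_z(O)-Q_z(O)+Q_z(O\cap\Gamma),$$
and this tends to $0$ by Steps 1 and 3. ∎

**Proof of (c).** We use Zerner's choice of a median [17]. Let $d=2$, and choose orthonormal coordinates in which $l=(1,0)$. Suppose that $0<P(A_l)<1$. By (a), $P(A_{-l})>0$, so we may take $X$ and $Y$ as in Lemma 6.

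Let $\xi$ and $\eta$ be the positions of $X$ and $Y$ at their last visits to the axis $\{0\}\times\mathbb R$. Fix $\rho\ge R$ such that $|\xi-\eta|\le\rho$ with probability at least $3/4$.

Let $n\ge1$. Follow $X-\xi$ from its last visit to the axis until its next visit to $\{n\}\times\mathbb R$. This is a curve in the strip $[0,n]\times\mathbb R$, from $(0,0)$ to a random point $(n,W)$. Let $w$ be a median of $W$, and put $z_n=(n,w)$.

In the same way, follow $z_n+Y-\eta$ from its last visit to $\{n\}\times\mathbb R$ until its next visit to the axis. This is a curve in the same strip, from $(n,w)$ to a random point $(0,W')$.

Two curves that cross a planar strip must meet if their vertical order on one side is the reverse of their order on the other. So our curves meet on the event
$$\{W'\ge0,\ W\ge w\}\cup\{W'<0,\ W\le w\}.$$
Since $W$ and $W'$ are independent, this event has probability at least $1/2$. At a meeting point, $X_s-(z_n+Y_t)=\xi-\eta$.

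Thus for every $n$, the paths $X$ and $z_n+Y$ come within distance $\rho$ with probability at least $1/4$. Since $|z_n|\ge n$, this contradicts Lemma 6. ∎

## 6. A by-product

The following bound is a diffusion counterpart of part of Varadhan's description [15] of the zero set of the rate function for lattice walks.

**Corollary 7.** *For every unit vector $l$ and every $w>v_l$,*
$$\limsup_{t\to\infty}\frac1t\log P(l\cdot X_t\ge wt)<0 .$$

*Proof.* Choose $v\in(v_l,w)$, so that $P(I_v)=0$, and an integer $J>3/(c(w-v))$. Take $K_j,N_j$ as in Section 3.4, and let $m=\lceil t/c\rceil$.

Apply (1), and apply Azuma's inequality to the martingales in the proof of Lemma 5. Outside an event of probability exponentially small in $m$, we have $\sigma_m>t$ and $\Phi_m(K_j,N_j)\le2m/J$ for all $j\le J$. In that case $t\in[\sigma_n,\sigma_{n+1}]$ for some $n<m$, and (4) and (5) give
$$h_t-vt\le1+\max_jN_j+3m/J .$$
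For large $t$ the right side is less than $(w-v)t$. ∎

## References

[1] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, *Bull. Amer. Math. Soc.* 73 (1967), 890–896.

[2] L. Goergen, Limit velocity and zero–one laws for diffusions in random environment, *Ann. Appl. Probab.* 16 (2006), 1086–1123. arXiv:math/0512061.

[3] X. Guo, On the limiting velocity of random walks in mixing random environment, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 375–402.

[4] S. A. Kalikow, Generalized random walk in a random environment, *Ann. Probab.* 9 (1981), 753–768.

[5] Y. Katznelson and B. Weiss, A simple proof of some ergodic theorems, *Israel J. Math.* 42 (1982), 291–296.

[6] S. Menozzi, A. Pesce and X. Zhang, Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift, *J. Differential Equations* 272 (2021), 330–369. arXiv:2006.07158.

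[7] OpenAI, A directional zero–one law under strict ellipticity, preprint, September 2026, github.com/openai/math.

[8] OpenAI, A directional zero–one law for finite-range-dependent random environments, preprint, October 2026, github.com/openai/math.

[9] V. A. Pliss, On a conjecture of Smale, *Differ. Uravn.* 8 (1972), 268–282.

[10] F. Rassoul-Agha, On the zero-one law and the law of large numbers for random walk in mixing random environment, *Electron. Commun. Probab.* 10 (2005), 36–44.

[11] F. Riesz, Sur la théorie ergodique, *Comment. Math. Helv.* 17 (1945), 221–239.

[12] L. Shen, On ballistic diffusions in random environment, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003), 839–876; addendum, 40 (2004), 385–386.

[13] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[14] A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment, *Ann. Probab.* 27 (1999), 1851–1869.

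[15] S. R. S. Varadhan, Large deviations for random walks in a random environment, *Comm. Pure Appl. Math.* 56 (2003), 1222–1245.

[16] M. Zerner, A non-ballistic law of large numbers for random walks in i.i.d. random environment, *Electron. Commun. Probab.* 7 (2002), 191–197.

[17] M. Zerner, The zero-one law for planar random walks in i.i.d. random environments revisited, *Electron. Commun. Probab.* 12 (2007), 326–335.

[18] M. Zerner and F. Merkl, A zero–one law for planar random walks in random environment, *Ann. Probab.* 29 (2001), 1716–1732.
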